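\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem,booktabs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\fa}{\mathfrak{a}}
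\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title{Sharp Bertini theorems for $F$-rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A general hyperplane section of an $F$-rational variety $X$ in characteristic $p$ is $F$-rational when $X$ is also $F$-pure, but not in general. We prove a Bertini theorem for all $F$-rational varieties. We attach to $X$ an integer $\delta(X)$, which is zero in the $F$-pure case, and show that the non-$F$-rational locus of a general linear section has dimension less than $\delta(X)$. For sections by hypersurfaces of large degree, this locus is empty or has dimension at most $\log_p\delta(X)$. We find the optimal bound for every degree and every characteristic. We also give necessary and sufficient conditions on the local rings of $X$ for all general linear sections to be $F$-rational, either for some embedding or for all residually separable maps to projective space.
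\end{abstract}

\maketitle

\section{Introduction}

Arguments by induction on dimension often replace a variety $X\subseteq\PP^n_k$ by a general hyperplane section $X\cap H$, and they require some control of the singularities of $X\cap H$. In characteristic zero, rational singularities pass from $X$ to $X\cap H$. This paper concerns the corresponding problem for $F$-rational singularities over an algebraically closed field $k$ of characteristic $p>0$.

Call a morphism $\phi\colon X\to\PP^n_k$ \emph{residually separable} if all of its residue field extensions are separably generated. Immersions are the main example. For such $\phi$, Schwede and Zhang \cite{SZ13} proved that strong $F$-regularity and $F$-purity pass from $X$ to $\phi^{-1}(H)$ for general $H$. De Stefani, Polstra and Simpson \cite[Theorem A]{DSPS25} proved the same for varieties that are both $F$-rational and $F$-pure. Polstra and Simpson \cite{PS26}, building on \cite{QGSS24}, then showed that $F$-purity cannot simply be dropped: they found $F$-rational varieties in characteristic two whose general hyperplane sections are not $F$-injective. This raises two questions. How large can the non-$F$-rational locus of a general section be? And what is the exact hypothesis that should replace $F$-purity?

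Our answer to the first question uses two numbers. Let $(R,\fm)$ be a Cohen--Macaulay local ring of type $t(R)$, let $\fq$ be a parameter ideal, and write $\mu$ for the minimal number of generators. The \emph{Frobenius defect} of $R$ is
\[
\delta(R)=t(R)-\mu\bigl((\fq:\fm)^{[p]}/\fq^{[p]}\bigr).
\]
It counts the socle generators that become redundant when raised to the $p$th power. It does not depend on $\fq$, and it is zero if $R$ is $F$-pure. For a variety $X$, let $t(X)$ and $\delta(X)$ be the maxima of $t(\cO_{X,\xi})$ and $\delta(\cO_{X,\xi})$ over the non-closed points $\xi$.

The second number does not involve $X$. Let $O=k[x_0,\dots,x_s]/(x_0^p,\dots,x_s^p)$, let $O_{\le d}\subseteq O$ be the image of the polynomials of degree at most $d$, and put
\begin{equation}\label{eq:gamma}
\gamma_p(s,d)=\max\{\dim_k f^{p-1}O_{\le d}\mid f\in O_{\le d},\ f(0)=0\}.
\end{equation}

\begin{Theoremx}[Bertini's theorem without $F$-purity]\label{thm:A}
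Let $X$ be an $F$-rational variety over $k$ and let $\phi\colon X\to\PP^n_k$ be residually separable. Let $m,d\ge1$, and let $H_1,\dots,H_m$ be general hypersurfaces of degree $d$. Suppose that the non-$F$-rational locus of $\phi^{-1}(H_1\cap\dots\cap H_m)$ is nonempty, of dimension $s$. Then:
\begin{enumerate}[label=(\roman*)]
\item $\gamma_p(s,d)\le\delta(X)$;
\item if $\phi$ is an immersion, then also $\gamma_p(s,d)\le t(X)-2$.
\end{enumerate}
In particular, if $\delta(X)=0$, then $\phi^{-1}(H_1\cap\dots\cap H_m)$ is $F$-rational.
\end{Theoremx}

The last assertion, together with the $F$-pure case of \cite{SZ13}, recovers \cite[Theorem A]{DSPS25}. Even this assertion is new, because $\delta(X)=0$ is strictly weaker than $F$-purity (Example~\ref{ex:cone}). We do not have a closed formula for $\gamma_p(s,d)$ in all degrees. The table gives its value in the main ranges.

\begin{center}
\renewcommand{\arraystretch}{1.3}
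\begin{tabular}{lll}
\toprule
Degree & $\gamma_p(s,d)$ & Conclusion of Theorem~\ref{thm:A}(i)\\
\midrule
$d=1$ & $s+1$ & $s\le\delta(X)-1$\\
$d^2<p$ and $s\geq 1$ & $\binom{s+d+1}{d}-1$ & $\binom{s+d+1}{d}\le\delta(X)+1$\\
$d\ge s(p-1)$ & $p^s$ & $s\le\log_p\delta(X)$\\
\bottomrule
\end{tabular}
\end{center}

Both inequalities in Theorem~\ref{thm:A} are optimal for all $p$, $s$ and $d$, already for one hypersurface section of a projective variety.

\begin{Theoremx}[Sharpness]\label{thm:B}
For all $s\ge0$ and $d\ge1$ there is a projective $F$-rational variety $X\subseteq\PP^n_k$ with
\[
\delta(X)=\gamma_p(s,d)=t(X)-2
\]
such that, for a general hypersurface $H$ of degree $d$, the non-$F$-rational locus of $X\cap H$ has dimension $s$.
\end{Theoremx}

We answer the second question for sections of all codimensions at once, which is what an induction on dimension uses. Call a coefficient field $K$ of a complete local ring $R$ \emph{admissible} if $R\otimes_KK^{1/p}$ is $F$-injective.

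\begin{Theoremx}[The exact hypotheses]\label{thm:C}
Let $X$ be a quasi-projective $F$-rational variety over $k$.
\begin{enumerate}[label=(\roman*)]
\item The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item For every $\xi\in X$, \emph{some} coefficient field of $\widehat{\cO}_{X,\xi}$ is admissible.
\item For every immersion $X\subseteq\PP^n_k$, every $d\ge t(X)$ and every $m\geq 1$, the intersection of $X$ with $m$ general hypersurfaces of degree $d$ is $F$-rational.
\item For some immersion $X\subseteq\PP^n_k$, the general linear sections of every codimension are $F$-rational.
\end{enumerate}
\item The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item For every $\xi\in X$, \emph{every} coefficient field of $\widehat{\cO}_{X,\xi}$ is admissible.
\item For every open $U\subseteq X$ and every residually separable $\phi\colon U\to\PP^n_k$, the preimages of general linear subspaces of every codimension are $F$-rational.
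\end{enumerate}
\end{enumerate}
\end{Theoremx}

The proofs in \cite{SZ13,DSPS25} follow Cumino, Greco and Manaresi \cite{CGM86}, whose first axiom asks that a property ascend along all flat maps with regular fibers. This axiom fails for $F$-injectivity \cite{Ene09} and for $F$-rationality \cite{QGSS24}. We only consider the maps that adjoin to $\cO_{X,\xi}$ the $p$th roots of several members of the linear system, and we ask how many roots can be adjoined before $F$-injectivity is lost. In Section~\ref{sec:reduction} we show that these numbers determine the largest dimension of the non-$F$-rational locus of a general section.

In Section~\ref{sec:admissible} we adjoin the roots one at a time. If the root of a general member $f$ destroys $F$-injectivity, then the Frobenius images of the socle generators satisfy a relation whose coefficients are polynomials in $f$. Differentiating this relation as $f$ moves gives many more relations, and they force $\delta$ to be large. Theorems~\ref{thm:A} and~\ref{thm:C} are deduced in Section~\ref{sec:Bertini}, and Theorem~\ref{thm:B} is proved in Section~\ref{sec:sharp}.

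\section{Preliminaries}

\subsection{Notation and definitions}
The field $k$ is always algebraically closed of characteristic $p>0$. A variety is an integral separated $k$-scheme of finite type and positive dimension. Local rings are noetherian and $F$-finite. The empty set has dimension $-1$.

Let $(R,\fm,\kappa)$ be a Cohen--Macaulay local ring. We write $H(R)=H^{\dim R}_\fm(R)$, and $F$ for the Frobenius action on $H(R)$. The type $t(R)$ is $\dim_\kappa\Soc H(R)$. The ring $R$ is \emph{$F$-injective} if $F$ is injective, which can be tested on the socle. Such a ring is reduced. Let $R^\circ$ be the complement of the union of the minimal primes, and let
\[
0^*=\{\eta\in H(R)\mid \text{there is $g\in R^\circ$ with $gF^e(\eta)=0$ for all $e\gg0$}\}.
\]
This submodule is stable under $F$. The ring $R$ is \emph{$F$-rational} if $0^*=0$, or equivalently if all parameter ideals are tightly closed. Such a ring is normal and $F$-injective. On $k$-schemes of finite type, $F$-rationality is an open condition and ascends along smooth maps. See \cite{HH94,Vel95} for these facts. We also use the following.

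\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Let $\fq$ be any parameter ideal, $g\in R$ and $q=p^e$. Then $gF^e$ is injective on $H(R)$ if and only if $gb^q\in\fq^{[q]}$ implies $b\in\fq$. Indeed, $R/\fq$ is an essential submodule of $H(R)$.
\item\label{P2} Let $g$ be a function on a Cohen--Macaulay affine $k$-scheme $Y$ of finite type. The points $y$ such that $gF^e$ is injective on $H(\cO_{Y,y})$ form an open set, since by local duality they are the points where a certain map $F^e_*\omega_Y\to\omega_Y$ is surjective.
\item\label{P3} If $f\in\fm$ is a nonzerodivisor, then $H(R/f)=(0:_{H(R)}f)$, with Frobenius action $f^{p-1}F$. So $R$ and $R/f$ have the same type, and $R$ is $F$-injective if $R/f$ is \cite{Fed83}.
\item\label{P4} If $R$ is reduced, $g\in R^\circ$ and $R_g$ is $F$-rational, then a power of $g$ kills $0^*$ \cite[Theorem 3.9]{Vel95}.
\item\label{P5} If $Y$ is a strongly $F$-regular variety and $\phi\colon Y\to\PP^n_k$ is residually separable, then $\phi^{-1}(H)$ is strongly $F$-regular for a general hyperplane $H$ \cite[Theorem 6.1]{SZ13}. Strongly $F$-regular rings are $F$-rational and $F$-pure.
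\end{enumerate}

\begin{lemma}\label{lem:tight}
Let $R$ be a Cohen--Macaulay $F$-injective local ring.
\begin{enumerate}[label=(\alph*)]
\item If $g\in R^\circ$, the ring $R_g$ is $F$-rational, and $gF^e$ is injective for some $e$, then $R$ is $F$-rational.
\item If $\dim R>0$ and the punctured spectrum of $R$ is $F$-rational, then $0^*\subseteq\Soc H(R)$.
\item If $\dim R>0$ and $R$ is $F$-rational, then $\Soc H(R)$ is not stable under $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\in R^\circ$ with $R_g$ being $F$-rational, and let $\eta\in0^*$. By \ref{P4} we have $F^e(g\eta)=g^{p^e}F^e(\eta)=0$ for large $e$. Hence $g\cdot0^*=0$. This gives (a), and it gives (b) because $\fm$ is generated by elements of $R^\circ$. For (c), an $F$-stable socle would lie in $0^*$, as any $g\in\fm\cap R^\circ$ shows.
\end{proof}

\subsection{The Frobenius defect}\label{sub:defect}
Let $\eta_1,\dots,\eta_t$ be a basis of $\Soc H(R)$, put $v_i=F(\eta_i)$, and let
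\[
M(R)=Rv_1+\dots+Rv_t\subseteq H(R).
\]
For a parameter ideal $\fq$, the inclusion $R/\fq^{[p]}\subseteq H(R)$ identifies $(\fq:\fm)^{[p]}/\fq^{[p]}$ with $M(R)$. Thus $\delta(R)=t(R)-\mu(M(R))$ is independent of $\fq$.

\begin{lemma}\label{lem:Fpure}
If $R$ is Cohen--Macaulay and $F$-pure, then $\delta(R)=0$.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_t$ represent a basis of $\Soc(R/\fq)$. If $\delta(R)>0$, then after renumbering $b_1^p\in I^{[p]}$, where $I=\fq+(b_2,\dots,b_t)$. By $F$-purity $b_1\in I$, which is false.
\end{proof}

\begin{example}\label{ex:cone}
Let $S$ be the blow-up of $\PP^2_k$ in a finite set that lies on no curve of degree $3(p-1)$. Let $L$ be a large power of an ample line bundle, and let $C=\bigoplus_{i\ge0}H^0(S,L^i)$, with vertex $\fm$. Since $H^0(S,\omega_S^{1-p})=0$, the surface $S$ is not Frobenius split, and so $C_\fm$ is not $F$-pure \cite{Smi00}.

We have $H^1(S,\cO_S)=H^2(S,\cO_S)=0$. By Serre vanishing and duality, $C$ is Cohen--Macaulay, $F$ is injective on $H(C_\fm)=\bigoplus_{i<0}H^2(S,L^i)$, and $\omega_C$ is generated in degree one. So the socle lies in degree $-1$, and $C$ is $F$-rational by Lemma~\ref{lem:tight}(b). The elements $v_i$ are linearly independent over $k$ and all have degree $-p$. Hence they are minimal generators, and $\delta(C_\fm)=0$.

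Now let $X=\Spec C\times\A^r$. At a point of $\{\fm\}\times\A^r$, with local ring $(\cO,\fn)$ on $\A^r$, the type is $t(C_\fm)$ and the module $M$ is $M(C_\fm)\otimes_k\cO/\fn^{[p]}$. Therefore $\delta(X)=0$, although the non-$F$-pure locus of $X$ has dimension $r$.
\end{example}

\subsection{Admissible sequences}\label{sub:adm}
Put $\Lambda=R/\fm^{[p]}$, and note that $M(R)$ is a $\Lambda$-module. The $p$th powers in $\Lambda$ form a field $E_0$, which maps isomorphically onto $\kappa^p$. A bar denotes the image in $\kappa$, and we identify subfields of $\Lambda$ with their images in $\kappa$.

A sequence $u=(u_1,\dots,u_c)$ in $R$ is \emph{$p$-independent} if $[\kappa^p(\bar u):\kappa^p]=p^c$. In this case the subring $E_0[u]\subseteq\Lambda$ is a field of degree $p^c$ over $E_0$, and
\[
R[u^{1/p}]=R[T_1,\dots,T_c]/(T_1^p-u_1,\dots,T_c^p-u_c)
\]
is a local ring, finite and free over $R$, whose maximal ideal is generated by $\fm$.

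\begin{definition}
The sequence $u$ is \emph{admissible} if it is $p$-independent and $R[u^{1/p}]$ is $F$-injective.
\end{definition}

The following observation underlies the examples in \cite{Ene09,QGSS24}.

\begin{lemma}\label{lem:adm}
A $p$-independent sequence $u$ is admissible if and only if $v_1,\dots,v_t\in M(R)$ are linearly independent over $E_0[u]$.
\end{lemma}

\begin{proof}
Let $R'=R[u^{1/p}]$. Then $H(R')=H(R)\otimes_RR'$ contains $H(R)$, and the $\eta_i$ are a basis of its socle over $R'/\fm R'$. For $b_i\in R'$ we have $F(\sum b_i\eta_i)=\sum b_i^pv_i$. Finally, $b\mapsto b^p$ induces an isomorphism $R'/\fm R'\to E_0[u]$.
\end{proof}

Thus admissibility depends only on the field $E_0[u]\subseteq\Lambda$, and it passes to subsequences. A lifting $u$ of a $p$-basis of $\kappa$ to $\widehat R$ lies in a unique coefficient field $K$, and every coefficient field arises in this way \cite[Theorem 7.8]{Eis95}. Moreover $\widehat R\otimes_KK^{1/p}=\widehat R[u^{1/p}]$. Since $\Lambda$ and $M(R)$ are unchanged by completion, we obtain the following.

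\begin{corollary}\label{cor:coeff}
Some (respectively, every) coefficient field of $\widehat R$ is admissible if and only if some (respectively, every) lifting to $R$ of a $p$-basis of $\kappa$ is admissible.\qed
\end{corollary}

\section{A replacement for the Cumino--Greco--Manaresi axioms}\label{sec:reduction}

We first relate $p$th roots to fibers. This is an elementary case of the relative Frobenius technique of \cite{Has01,PSZ18}.

Let $Y=\Spec B$ be a Cohen--Macaulay variety and let $u=(u_1,\dots,u_c)\colon Y\to\A^c$ be flat. For $q=p^e$ with $e\geq1$, let
\[
Y_e=\Spec B[T_1,\dots,T_c]/(T_1^q-u_1,\dots,T_c^q-u_c).
\]
This scheme is Cohen--Macaulay, and $Y_e\to Y$ is a homeomorphism. For $g\in B$, let $U(g,e)\subseteq Y$ be the set of points $y$ such that $gF^e$ is injective on $H(\cO_{Y_e,y})$. It is open by \ref{P2}.

\begin{lemma}\label{lem:fibers}
A closed point $y$ lies in $U(g,e)$ if and only if $gF^e$ is injective on $H(\cO_{Y,y}/(u-u(y)))$.
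\end{lemma}

\begin{proof}
As $k$ is perfect, we may translate and assume that $u(y)=0$. Put $R=\cO_{Y,y}$ and $R'=\cO_{Y_e,y}$. Let $\fa\subseteq R$ be generated by lifts of a system of parameters of $R/(u)$. Then $\fq=(T,\fa)R'$ is a parameter ideal with $R'/\fq=R/(u,\fa)$. The ideal $\fq^{[q]}=(u,\fa^{[q]})R'$ contracts to $(u,\fa^{[q]})$ in $R$ by faithful flatness. By \ref{P1}, both conditions in the lemma therefore say that, for $b\in R$, the relation $gb^q\in(u,\fa^{[q]})$ implies $b\in(u,\fa)$.
\end{proof}

\begin{corollary}\label{cor:slices}
Let $X$ be a Cohen--Macaulay variety, let $\xi\in X$ have closure $W$, and let $u=(u_1,\dots,u_c)$ be regular functions on $X$ that are $p$-independent in $\cO_{X,\xi}$. Consider the following condition on a closed point $x\in W$:
\begin{equation}\label{eq:slice}
u-u(x)\text{ is a regular sequence in $\cO_{X,x}$ with $F$-injective quotient.}
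\end{equation}
If $u$ is admissible in $\cO_{X,\xi}$, then \eqref{eq:slice} holds for general $x\in W$. If \eqref{eq:slice} holds for one $x\in W$, then $u$ is admissible.
\end{corollary}

\begin{proof}
The residues $\bar u_i$ are algebraically independent over $k$. So $u\colon X\to\A^c$ sends $\xi$ to the generic point, and is flat at $\xi$. It is flat at a closed point $x$ exactly when $u-u(x)$ is a regular sequence there. On an affine neighborhood of $\xi$ on which $u$ is flat, admissibility means that $\xi\in U(1,1)$. An open set contains $\xi$ if and only if it meets $W$, so both claims follow from Lemma~\ref{lem:fibers}.
\end{proof}

The next proposition reduces $F$-rationality of general fibers to $F$-injectivity. Its proof adapts the descent and spreading out arguments of \cite[Section 4]{DSPS25}.

\begin{proposition}\label{prop:spread}
Let $Y$ be an $F$-rational variety and let $u\colon Y\to\A^c$ be a flat morphism whose closed fibers are $F$-injective. Then a general closed fiber is $F$-rational.
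\end{proposition}

\begin{proof}
We may assume that $Y$ is affine. The closed fibers are reduced, so $u$ is smooth on $Y_g$ for some $g\ne0$. By Lemma~\ref{lem:fibers}, we have $U(1,e)=Y$ and $U(g,e)\subseteq U(g,e+1)$ for all $e$. The open sets $U(g,e)$ thus stabilize to a set $U$. We claim that $U$ contains every point $y$ of the generic fiber.

Let $R=\cO_{Y,y}$, which contains $K=k(u)$. The rings $R_e=\cO_{Y_e,y}=R\otimes_KK^{1/p^e}$ are $F$-injective. Their union $R_\infty$ is a local ring essentially of finite type over the perfect closure of $K$, and it is faithfully flat over $R$ and each $R_e$. Fix a parameter ideal $\fq$ of $R$. Applying \ref{P1} to the rings $R_e$, we see that all the ideals $\fq^{[p^i]}R_\infty$ are Frobenius closed. It follows that the ideals
\[
I_e=\{b\in R_\infty\mid gb^{p^e}\in\fq^{[p^e]}R_\infty\}
\]
decrease with $e$. They contain $\fq R_\infty$, which has finite colength, so they stabilize.

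Let $b$ lie in every $I_e$, and choose a power $q$ of $p$ with $b^q\in R$. By faithful flatness, $b^q$ lies in the tight closure of $\fq^{[q]}$ in $R$, which is $\fq^{[q]}$. Hence $b\in\fq R_\infty$. So $I_e=\fq R_\infty$ for large $e$. Contracting to $R_e$ and using \ref{P1} gives $y\in U(g,e)$, as claimed.

A general closed fiber is therefore contained in $U$. It has no component inside $V(g)$, and it is regular outside $V(g)$. It is $F$-rational by Lemmas~\ref{lem:fibers} and~\ref{lem:tight}(a).
\end{proof}

Given $\phi\colon X\to\PP^n_k$, call $\xi\in X$ \emph{horizontal} if $\phi(\xi)$ is not a closed point.

\begin{lemma}\label{lem:horizontal}
If $\phi$ is residually separable and $\xi$ is horizontal, then $\kappa(\xi)$ is finite and separable over $K=\kappa(\phi(\xi))$.
\end{lemma}

\begin{proof}
It suffices to show that the extension is algebraic. If not, an open subset of the fiber of $\overline{\{\xi\}}$ over $\phi(\xi)$ dominates $\A^1_K$, with cofinite image. Choose $a\in K\smallsetminus K^p$. The image contains the closed point $\lambda+a^{1/p}$ for some $\lambda\in k$. A point above it is a point of $X$ whose residue field contains $a^{1/p}$, and so is inseparable over $K$. This is a contradiction.
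\end{proof}

\begin{setting}\label{setting}
Let $X$ be an $F$-rational variety, $\phi\colon X\to\PP^n_k$ a residually separable morphism, and $\xi$ a horizontal point whose closure $W$ has dimension $r$. Put $(R,\fm,\kappa)=\cO_{X,\xi}$, $t=t(R)$ and $M=M(R)$, and keep the notation $v_i$, $\Lambda$, $E_0$ from above. Choose a standard affine chart containing $\phi(\xi)$. We refer to the pullbacks to $R$ of its coordinate functions as \emph{the coordinates}. Let $G_d\subseteq R$ be the $k$-space of polynomials of degree at most $d$ in the coordinates.

We have $[\kappa:\kappa^p]=p^r$. By Lemma~\ref{lem:horizontal}, the coordinates generate $\kappa$ over $\kappa^p$. If $\phi$ is an immersion, then they generate $\Lambda$ as an $E_0$-algebra, because $R$ is a localization of the $k$-algebra they generate and $1/b=b^{p-1}/b^p$.
\end{setting}

\begin{theorem}\label{thm:criterion}
Let $X$ be an $F$-rational variety, let $\phi\colon X\to\PP^n_k$ be residually separable, and fix $d\ge1$ and $s\ge0$. The following are equivalent.
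\begin{enumerate}[label=(\alph*)]
\item For every $m\ge1$ and general hypersurfaces $H_1,\dots,H_m$ of degree $d$, the non-$F$-rational locus of $\phi^{-1}(H_1\cap\dots\cap H_m)$ has dimension less than $s$.
\item For every horizontal $\xi$ whose closure has dimension $r>s$, the space $G_d\subseteq\cO_{X,\xi}$ contains an admissible sequence of length $r-s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V$ be the space of forms of degree $d$ on $\PP^n_k$, and let
\[
Y=\{(x,h_1,\dots,h_m)\in X\times V^m\mid h_i(\phi(x))=0\text{ for all }i\}.
\]
This is a vector bundle over $X$ of rank $\dim V^m-m$, so it is an $F$-rational variety. The closed fibers of $\pi\colon Y\to V^m$ are the sections in (a). The map $\pi$ is flat at a closed point $(x,h)$ exactly when the local equations of the $h_i$ form a regular sequence in $\cO_{X,x}$.

Assume (b). By Lemma~\ref{lem:fibers} there is an open set $Y^\circ\subseteq Y$ whose closed points are those where $\pi$ is flat and the fiber is $F$-injective. Put $\cB=Y\smallsetminus Y^\circ$. By Proposition~\ref{prop:spread}, a general fiber of $\pi$ is $F$-rational outside $\cB$. It thus suffices to show that
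\[
\dim Z\le\dim V^m+s-1
\]
for each irreducible component $Z$ of $\cB$ that dominates $V^m$. Let $\xi\in X$ be the image of the generic point of $Z$, with closure $W$ of dimension $r$. The point $\xi$ is horizontal because $Z$ dominates $V^m$. Since $\dim Z\le r+\dim V^m-m$, we may assume that $c:=r-s\ge m$.

Take an admissible sequence $f_1,\dots,f_c$ in $G_d$ and a general closed point $x\in W$. By Corollary~\ref{cor:slices}, the $f_i-f_i(x)$ form a regular sequence in $\cO_{X,x}$ with $F$-injective quotient. Represent them by forms of degree $d$. These span a $c$-dimensional space $L\subseteq V$, and $L^m$ is a linear subspace of the fiber $Y_x$.

Any $m$ linearly independent elements of $L$ extend to a basis of $L$. By \ref{P3} they give a regular sequence in $\cO_{X,x}$ with $F$-injective quotient. Hence $\cB_x\cap L^m$ lies in the set of linearly dependent tuples, which has codimension $c-m+1$ in $L^m$. The closed set $\cB_x\subseteq Y_x$ is stable under scaling, so each of its components contains the origin and meets $L^m$. By the affine dimension theorem, $\cB_x$ has codimension at least $c-m+1$ in $Y_x$. Therefore
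\[
\dim Z\le r+(\dim V^m-m)-(c-m+1)=\dim V^m+s-1.
\]

Now assume (a). Let $\xi$ be as in (b), with closure $W$, and put $m=r-s$. Take general $f_1,\dots,f_m\in G_d$. They are $p$-independent, because the differentials of the coordinates span the $r$-dimensional space $\Omega_{\kappa/k}$. By generic flatness of $\pi$, they form a regular sequence at each of their common zeros. The closure of $\phi(W)$ has dimension $r$, so the part of $W\cap V(f)$ over the chosen chart has dimension at least $s$. By (a) it contains a closed point at which $V(f)$ is $F$-rational. Corollary~\ref{cor:slices} shows that $f$ is admissible.
\end{proof}

\section{Admissible sequences in a linear system}\label{sec:admissible}

We use a classical fact about matrices of bounded rank; compare \cite{Fla62}.

\begin{lemma}\label{lem:rank}
Let $E\supseteq k$ be a field and $G$ a finite-dimensional $k$-space. Let $\Phi_f$ be a linear map between fixed finite-dimensional $E$-spaces that depends polynomially on $f\in G$, and let $\rho$ be the largest rank that occurs.
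\begin{enumerate}[label=(\alph*)]
\item The rank is $\rho$ for general $f\in G$. It is at most $\rho$ for every $f\in G\otimes_kL$ and every field $L\supseteq E$.
\item If $\Phi_f$ has rank $\rho$, then the derivative of $\Phi$ at $f$ in any direction $g\in G$ maps the kernel of $\Phi_f$ into its image.
\end{enumerate}
\end{lemma}

\begin{proof}
The minors are polynomials on $G$ with coefficients in $E$, and their zero sets are closed in $G$. Since $k$ is infinite, the minors of size $\rho+1$ are the zero polynomial. This proves (a). For (b), choose bases in which $\Phi_f$ consists of a $\rho\times\rho$ identity block and zeros. The entries in the complementary diagonal block of the derivative are derivatives of minors of size $\rho+1$, so they vanish.
\end{proof}

\subsection{The function \texorpdfstring{$\gamma_p$}{gamma}}
By Lemma~\ref{lem:rank}(a), the maximum in \eqref{eq:gamma} is attained by a general $f$, and it is unchanged if $k$ is replaced by a larger field. If $f(0)=0$ and $f$ has nonzero linear part, then an automorphism of $O$ takes $f$ to $x_0$, so $\Ann(f^{p-1})=fO$. Hence $\gamma_p(s,d)$ is the largest dimension of the image of $O_{\le d}$ in $O/fO$, for such $f\in O_{\le d}$.

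Let $N_p(s,d)$ be the number of monomials in $s$ variables of degree at most $d$ with all exponents less than $p$.

\begin{lemma}\label{lem:gamma}
The function $\gamma_p(s,d)$ is nondecreasing in $s$, and
\[
s+1\le N_p(s,d)\le\gamma_p(s,d)\le\min\{p^s,\ N_p(s+1,d)-1\}.
\]
It takes the values listed in the introduction.
\end{lemma}

\begin{proof}
For monotonicity, keep the same $f$ when a variable is added. The lower bound comes from $f=x_0$. The upper bound holds because $\dim O/fO=p^s$ and $f\in O_{\le d}$ maps to zero. The two bounds agree if $d=1$ or $d\ge s(p-1)$. If $s\ge1$ and $d^2<p$, take $f=x_0-x_1^d$. Substituting $x_0=x_1^d$ in a polynomial of degree at most $d$ gives a polynomial of degree less than $p$. So only the scalar multiples of $f$ map to zero in $O/fO$, and $\gamma_p(s,d)=\binom{s+d+1}{d}-1$.
\end{proof}

\begin{lemma}\label{lem:span}
Let $k\subseteq\kappa^p\subseteq E\subseteq\kappa$ be fields, and let $a_0,\dots,a_s$ be a $p$-basis of $\kappa$ over $E$. Let $G\subseteq\kappa$ be the $k$-space of polynomials of degree at most $d$ in the $a_i$. Then
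\[
\max_{f\in G\smallsetminus E}\ \dim_{E(f)}E(f)G=\gamma_p(s,d).
\]
\end{lemma}

\begin{proof}
View $\kappa\otimes_E\kappa$ as a $\kappa$-algebra through the second factor, and put $f'=f\otimes1-1\otimes f$ for $f\in\kappa$. Setting $x_i=a_i'$ identifies $\kappa\otimes_E\kappa$ with $O\otimes_k\kappa$, and the span of $G\otimes1$ with $O_{\le d}\otimes_k\kappa$. If $f\in G\smallsetminus E$, then $E(f)\otimes_E\kappa=\kappa[f']\cong\kappa[T]/(T^p)$. The module $E(f)G\otimes_E\kappa$ is free over this ring, of rank $\dim_{E(f)}E(f)G$, and it is generated by $O_{\le d}\otimes_k\kappa$. Its rank is therefore $\dim_\kappa (f')^{p-1}(O_{\le d}\otimes_k\kappa)$, which is at most $\gamma_p(s,d)$.

The elements $f'$ with $f\in G$ form a $k$-space that spans the space of elements of $O_{\le d}\otimes_k\kappa$ without constant term. They are thus Zariski dense in it, and so the value $\gamma_p(s,d)$ is attained.
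\end{proof}

\subsection{Extending an admissible sequence}
The following is the main step in the proof of Theorem~\ref{thm:A}.

\begin{proposition}\label{prop:key}
In Setting~\ref{setting}, let $u_1,\dots,u_c\in G_d$ be an admissible sequence, with $0\le c<r$, that cannot be extended to a longer admissible sequence in $G_d$. Put $s=r-c-1$ and $\gamma=\gamma_p(s,d)$. Then $\delta(R)\ge\gamma$. If $\phi$ is an immersion, then $t\ge\gamma+2$.
\end{proposition}

\begin{proof}
Let $E=E_0[u]$, so that $[\kappa:E]=p^{s+1}$. Choose coordinates $a_0,\dots,a_s$ whose residues form a $p$-basis of $\kappa$ over $E$, and let $G\subseteq G_d$ be the space of polynomials of degree at most $d$ in these. By Lemma~\ref{lem:adm}, the $E$-space $V=\sum Ev_i\subseteq M$ has dimension $t$. For $f\in G_d$ consider the $E$-linear map
\[
\Phi_f\colon\bigoplus_{j=0}^{p-1}VT^j\longrightarrow M,\qquad P(T)\longmapsto P(f).
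\]
Choose $f\in G_d$ general, and put $A=E[f]\subseteq\Lambda$. Then:
\begin{enumerate}[label=(\arabic*)]
\item $\bar f\notin E$, so $A$ is a field;
\item $\Phi_f$ has the largest possible rank;
\item $\dim_AA\bar G\ge\gamma$.
\end{enumerate}
To see (3), note that $\dim_E\sum_{j<p}\bar f^{\,j}E\bar G$ is the rank of a map that depends polynomially on $f\in G_d$. By Lemma~\ref{lem:span} it equals $p\gamma$ for some $f\in G$.

The map $\Phi_f$ is the multiplication map $A\otimes_EV\to M$, with image $AV$. Since $(u,f)$ is not admissible, $\Phi_f$ is not injective, and $\dim_AAV\le t-1$. Let $P$ be a nonzero element of its kernel of least degree. Then $1\le\deg P<p$, so $P'$ is nonzero of smaller degree. Hence
\[
w:=P'(f)\ne0.
\]
The derivative of $\Phi$ at $f$ in the direction $g$ sends $P$ to $gw$. By Lemma~\ref{lem:rank}(b),
\begin{equation}\label{eq:key}
G_d\,w\subseteq AV.
\end{equation}
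The surjection $\Lambda w\to\kappa$ with $w\mapsto1$ takes $AGw$ onto $A\bar G$. Consequently
\begin{equation}\label{eq:chain}
\gamma\le\dim_AA\bar G\le\dim_AAGw\le\dim_AAV\le t-1.
\end{equation}
The $\Lambda$-module $M$ is generated by $AV$, and hence by $w$ together with lifts of an $A$-basis of $AV/AGw$. So $\mu(M)\le1+(t-1-\gamma)$, that is, $\delta(R)\ge\gamma$.

Now let $\phi$ be an immersion, and suppose that $t\le\gamma+1$. Then all the inequalities in \eqref{eq:chain} are equalities. Thus $AV=AGw$, the map $AGw\to A\bar G$ is bijective, and $M=\Lambda w$. Put $\Lambda'=\Lambda/\Ann(w)$. The coordinates generate $\Lambda'$ over $A$, and by \eqref{eq:key} each of them lies in the image of $AG$. Hence $x_i\mapsto a_i$ gives a surjection
\[
C=A[x_0,\dots,x_s]/(x_0^p-a_0^p,\dots,x_s^p-a_s^p)\longrightarrow\Lambda'.
\]
Some $s$ of the $\bar a_i$ form a $p$-basis of $\kappa$ over $A$, so $C\cong\kappa[y]/(y^p)$.

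We have $\dim_AA\bar G=\gamma<N_p(s+1,d)$. So there is a nonzero polynomial $b\in A[x_0,\dots,x_s]$, of degree at most $d$ and with exponents less than $p$, whose class lies in the maximal ideal $(y)$ of $C$. Choose $b$ of least degree. It is not constant, so one of its partial derivatives is nonzero, and this derivative is not in $(y)$ by minimality. The partial derivatives are derivations of $C$, so they map $(y^2)$ into $(y)$. Hence $b\notin(y^2)$, and $b$ generates $(y)$.

Since $AGw\to A\bar G$ is injective, $b$ maps to zero in $\Lambda'$. Therefore $\Lambda'=\kappa$ and $\fm M=0$. This says that $\Soc H(R)$ is stable under $F$. As $t\geq2$, the domain $R$ is not a field, and we have contradicted Lemma~\ref{lem:tight}(c).
\end{proof}

\subsection{Admissible sequences of bounded degree}
The next result gives the effective bound in Theorem~\ref{thm:C}.

\begin{proposition}\label{prop:effective}
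In Setting~\ref{setting}, suppose that $\phi$ is an immersion and $d\ge t$. If $R$ contains an admissible sequence of length $r$, then so does $G_d$.
\end{proposition}

\begin{proof}
Let $V=\sum E_0v_i$, which has dimension $t$. Put $M_i=(0:_M\fm^i)$ and $V_i=V\cap M_i$. Let $D$ be the $E_0$-space of polynomials in $T_1,\dots,T_r$ with exponents less than $p$. For $f\in G_d^r$, substitution of $f$ for $T$ defines maps
\[
\Phi^i_f\colon D\otimes_{E_0}(V/V_i)\to M/M_i\quad(0\le i\le t),\qquad\Psi_f\colon D\otimes_{E_0}V_t\to M_t.
\]
Choose $f$ general. Then $f$ is $p$-independent, so that $D$ is identified with the field $K=E_0[f]$, and all these maps have the largest possible rank. We show that some $\Phi_f^i$ is injective and that $\Psi_f$ is injective. Since $V_i\subseteq V_t$, it follows that $K\otimes_{E_0}V\to M$ is injective, and then $f$ is admissible by Lemma~\ref{lem:adm}.

\emph{Some $\Phi_f^i$ is injective.} Its image $N_i$ is a $K$-space of dimension at most $t$. Suppose that $\Phi_f^i$ is not injective, and take a nonzero $P$ of least total degree in its kernel. It is not constant, so $w=(\partial P/\partial T_j)(f)$ is nonzero for some $j$. Varying $f_j$ and using Lemma~\ref{lem:rank}(b), we obtain
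\[
0\ne KG_0w\subseteq KG_1w\subseteq\dots\subseteq KG_dw\subseteq N_i.
\]
Since $d\ge t$, we have $KG_ew=KG_{e+1}w$ for some $e<d$. This space is stable under multiplication by $K$ and by the coordinates, so it is a nonzero $\Lambda$-submodule of $M/M_i$. It therefore meets the socle $M_{i+1}/M_i$ nontrivially. Thus $N_i\neq0$, and for $i<t$ the surjection $N_i\to N_{i+1}$ is not injective. If no $\Phi^i_f$ were injective, we would have $t\ge\dim N_0>\dots>\dim N_t>0$, which is impossible.

\emph{The map $\Psi_f$ is injective.} By Lemma~\ref{lem:rank}(a), it suffices to find one $g\in(G_d\otimes_k\kappa)^r$ for which $\Psi_g$ is injective. Let $\Gamma=(\Lambda/\fm^t\Lambda)\otimes_{E_0}\kappa$. This is a local $\kappa$-algebra with residue field $\kappa$, and every element of its maximal ideal $\fn$ has $p$th power zero. For $b\in\Gamma$, let $b'\in\fn$ be $b$ minus its residue.

The map $\Psi_g$ is defined over $\kappa$ for every $g\in\Gamma^r$. After translating the variables, it is the map of $\kappa[T]/(T_1^p,\dots,T_r^p)$-modules from a free module to $M_t\otimes\kappa$, where $T_j$ acts on the target as $g_j'$. It is injective if and only if it is injective on the socle of the source, that is, if and only if $(g_1'\cdots g_r')^{p-1}$ kills no nonzero element of $V_t\otimes\kappa$. This product generates the $r(p-1)$th power of the ideal $(g_1',\dots,g_r')$. So the injectivity of $\Psi_g$ depends only on that ideal.

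Let $u$ be an admissible sequence of length $r$ in $R$, and put $J=(u_1',\dots,u_r')$. Then $\Psi_u$ is injective. As $\bar u$ is a $p$-basis of $\kappa$, we have $J+\fm\Gamma=\fn$, and hence $\fn^t\subseteq J$. Write each $u_j'$ as a polynomial over $\kappa$ in the elements $a'$, where $a$ runs over the coordinates, and discard the terms of degree greater than $t$. This gives $g_j\in\fn$ in the image of $G_d\otimes_k\kappa$ with $g_j-u_j'\in\fn^{t+1}\subseteq\fn J$. By Nakayama's lemma the $g_j$ generate $J$. So $\Psi_g$ is injective.
\end{proof}

\section{Bertini theorems for \texorpdfstring{$F$}{F}-rational singularities}\label{sec:Bertini}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $b=\delta(X)$ in case (i), and $b=t(X)-2$ in case (ii). By Lemma~\ref{lem:gamma} there is a least $s_0\ge0$ with $\gamma_p(s_0,d)>b$. We must show that the non-$F$-rational locus has dimension less than $s_0$.

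Let $\xi$ be a horizontal point whose closure has dimension $r>s_0$. The empty sequence is admissible, because $\cO_{X,\xi}$ is $F$-injective. Let $c$ be the largest length of an admissible sequence in $G_d$. If $c<r-s_0$, then Proposition~\ref{prop:key} gives
\[
b\ge\gamma_p(r-c-1,d)\ge\gamma_p(s_0,d)>b.
\]
Hence $c\ge r-s_0$, and Theorem~\ref{thm:criterion} applies. The last assertion of the theorem holds because $\gamma_p(s,d)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We use Corollary~\ref{cor:coeff} to pass between coefficient fields and liftings of $p$-bases. At closed points the $p$-basis is empty, and the conditions (a) hold automatically.

(i) Proposition~\ref{prop:effective} and Theorem~\ref{thm:criterion} with $s=0$ show that (a) implies (b). A Veronese embedding shows that (b) implies (c). Theorem~\ref{thm:criterion} with $s=0$ and $d=1$ shows that (c) implies (a).

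(ii) Assume (a). At a horizontal point, some of the coordinates lift a $p$-basis, and they form an admissible sequence. So (b) follows from Theorem~\ref{thm:criterion}.

Assume (b). Let $\xi$ be a non-closed point with closure $W$, and let $u_1,\dots,u_r\in\cO_{X,\xi}$ lift a $p$-basis. Choose an affine neighborhood $U$ of $\xi$ on which the $u_i$ are regular and such that $u\colon W\cap U\to\A^r$ is \'etale. Let $h_1,\dots,h_l$ generate the ideal of $W\cap U$, and let $y_0=1,y_1,\dots,y_N$ generate the $k$-algebra $\cO(U)$. Let $\phi\colon U\to\A^n\subseteq\PP^n_k$ have as coordinates the $u_i$ and all the products $h_j^py_\nu$.

The map $\phi$ is unramified on the subvariety $W\cap U$, and it is an immersion on each open set $U_{h_j}$. So it is residually separable. By Theorem~\ref{thm:criterion}, the space $G_1$ contains an admissible sequence $f$ of length $r$. The elements $h_j^py_\nu$ vanish in $\Lambda$, so $E_0[f]\subseteq E_0[u]$. Both fields have degree $p^r$ over $E_0$, so they are equal. Hence $u$ is admissible by Lemma~\ref{lem:adm}.
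\end{proof}

Theorem~\ref{thm:A} also gives bounds that depend only on the degree of $X$.

\begin{corollary}
Let $X\subseteq\PP^n_k$ be a projective $F$-rational variety of degree $\Delta$, and let $H$ be a general hypersurface of degree $d$.
\begin{enumerate}[label=(\alph*)]
\item If $d\ge(p-1)\dim X$, then the non-$F$-rational locus of $X\cap H$ has dimension less than $\log_p\Delta$.
\item If $p\geq\Delta$ and $d\ge\Delta$, then $X\cap H$ is $F$-rational outside a finite set.
\end{enumerate}
\end{corollary}

\begin{proof}
The type of a local ring of $X$ is at most its multiplicity, so $t(X)\le\Delta$. If the locus has dimension $s\ge0$, then $\gamma_p(s,d)<\Delta$ by Theorem~\ref{thm:A}(ii). In (a) we have $\gamma_p(s,d)=p^s$. In (b), $s\ge1$ would give $\gamma_p(s,d)\ge N_p(1,d)=\min\{p,d+1\}\ge\Delta$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:A}(i) needs $F$-rationality only in order to apply Proposition~\ref{prop:spread}. If $X$ is merely Cohen--Macaulay and $F$-injective, it gives the same bound for the dimension of the non-$F$-injective locus of a general section.
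\end{remark}

\section{On the sharpness of the bounds}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:B}. As in \cite{QGSS24,PS26}, Frobenius will send several socle elements to multiples of a single class, with ratios that are linearly independent over the $p$th powers. To attain the bounds, we must prescribe these ratios and make that class a socle element. We do this on a hypersurface in a toric variety of the right type.

Fix $s\ge0$ and $d\ge1$, and put $\ell=\gamma_p(s,d)+1\ge2$. By Lemma~\ref{lem:gamma} there are $\ell$ distinct monomials in $x_0,\dots,x_s$, the first equal to $1$, of degree at most $d$ and with exponents less than $p$. Multiply each by a power of a new variable $x_{s+1}$, with exponent less than $p$, so that its degree becomes divisible by $p$. Call the results $g_1=1,g_2,\dots,g_\ell$, and write $\deg g_j=pn_j$. Any one exponent of $g_j$ is determined by the others. So the $g_j$ remain distinct when any one variable is set equal to $1$.

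\subsection{The construction}
Consider the Segre product
\[
B=k[\alpha_i\beta_j\mid0\le i\le\ell,\ 0\le j\le\ell+1],
\]
and put $\Pi=\alpha_0\cdots\alpha_\ell\beta_0\cdots\beta_{\ell+1}$. The ring $B$ is a direct summand of a polynomial ring, so it is strongly $F$-regular. Let $H(B)$ be its top local cohomology at the vertex. It has a basis consisting of the Laurent monomials with all exponents negative and with equal degrees in $\alpha$ and in $\beta$ \cite[Theorem 4.1.5]{GW78}. Monomials with a nonnegative exponent are read as zero, and $F$ raises a monomial to the $p$th power. The socle has basis
\[
\eta_j=\frac1{\alpha_j\Pi}\qquad(0\le j\le\ell).
\]
Put $\zeta=1/(\alpha_1\alpha_2\beta_0\Pi)$. The module $B\zeta$ is spanned by $\zeta$, $\eta_1$ and $\eta_2$. Define
\[
\varepsilon=\Pi^{p-1}\Bigl(\frac{\alpha_0^p}{\alpha_1\alpha_2\beta_0}+\sum_{j=1}^\ell g_j\frac{\alpha_j^p}{\alpha_0}\Bigr)\in B[x_0,\dots,x_{s+1}].
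\]
Number the terms of $\varepsilon$ by $0,\dots,\ell$. For $i\ne j$, the product of the $i$th term with $F(\eta_j)$ has exponent $p-1$ in $\alpha_i$, so it is zero. Hence
\begin{equation}\label{eq:eps}
\varepsilon F(\eta_0)=\zeta,\qquad\varepsilon F(\eta_j)=g_j\eta_0\quad(1\le j\le\ell).
\end{equation}

Let $S=B[z_1,\dots,z_{p-1}]$. Denote its generators $\alpha_i\beta_j$ and $z_i$ by $y_1,\dots,y_N$, and give each of them degree one. Put
\[
P_0=z_1^{p-1}+\dots+z_{p-2}^{p-1}+z_{p-1}^{p-1}\varepsilon,
\]
which means $P_0=z_1\varepsilon$ when $p=2$. The square of each of the $p-1$ summands lies in $(z_1^p,\dots,z_{p-1}^p)$. Since $(p-1)!=-1$ in $k$, we get
\begin{equation}\label{eq:power}
P_0^{p-1}\equiv-(z_1\cdots z_{p-1})^{p-1}\varepsilon\pmod{(y_1^p,\dots,y_N^p)}.
\end{equation}

To compactify, we make $P_0$ homogeneous for a second grading, called weight. Choose a multiple $\lambda>n_1+n_2$ of $p-1$, and set $\wt x_i=1$ and
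\[
\wt\alpha_0=-\lambda,\qquad\wt\beta_0=n_1+n_2-(p+1)\lambda,\qquad\wt\alpha_j=-n_j,\quad\wt\beta_j=-1\quad(j\ge1).
\]
Then $\varepsilon$ is homogeneous of weight $(p-1)\wt\Pi+\lambda$, a negative multiple of $p-1$. Set $\wt z_{p-1}=-1$, and $\wt z_i=-1+\wt(\varepsilon)/(p-1)$ for $i<p-1$. Now $P_0$ is homogeneous, say of weight $e$, and $\wt y_\nu=-e_\nu$ with $e_\nu>0$. Add a variable $y_0$ of degree one and weight zero, put $e_0=0$, and let
\[
Y=\bigl((\A^{s+2}\smallsetminus\{0\})\times\Proj S[y_0]\bigr)/\mathbb G_m,
\]
where $\A^{s+2}$ has coordinates $x_i$ and the action is given by the weights.

Thus $Y$ is a closed subvariety of the projective bundle $\PP(\bigoplus_{\nu=0}^N\cO(e_\nu))$ over $\PP^{s+1}_k$. Over each standard chart it is a product with fiber $\Proj S[y_0]$. In particular, $Y$ is strongly $F$-regular and its local rings have type at most $\ell+1$. The forms of degree one and weight one embed $Y$ in a projective space $\PP^n_k$. Under this embedding,
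\[
W=V(y_1,\dots,y_N)\cong\PP^{s+1}_k
\]
is a linear subspace.

Fix a large integer $D>p$. Consider the linear system on $Y$ spanned by the homogenization of $P_0$ to degree $D$ with respect to $y_0$, and by all the monomials of weight $e$ of the form
\[
y_\nu^{D-1}y_{\nu'}\cdot(\text{monomial in the }x_i),\qquad1\le\nu\le N,\quad0\le\nu'\le N.
\]
For $\nu\geq1$, the chart $\{x_iy_\nu\ne0\}$ is the nonvanishing locus of the member $x_i^{e+De_\nu}y_\nu^D$. The ratios of the other members to this one include all $x_{i'}/x_i$ and all $x_i^{e_{\nu'}-e_\nu}y_{\nu'}/y_\nu$, and these generate the coordinate ring of the chart. So the system defines an immersion of $Y\smallsetminus W$.

By \ref{P5}, a general member $X'=V(P)$ is strongly $F$-regular outside $W$. It is Cohen--Macaulay and contains $W$. After scaling $P$, on each chart $x_i=y_0=1$ we have
\begin{equation}\label{eq:P}
P\equiv P_0\pmod{(y_1^p,\dots,y_N^p)}.
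\end{equation}

\subsection{The singularities along \texorpdfstring{$W$}{W}}

\begin{proposition}\label{prop:example}
For every $\xi\in W$, the ring $R=\cO_{X',\xi}$ is $F$-rational, with $t(R)=\ell+1$ and $\delta(R)=\ell-1$.
\end{proposition}

\begin{proof}
Work in a chart $x_i=y_0=1$ containing $\xi$, and let $(\cO,\fn)=\cO_{W,\xi}$, a regular local ring. Then
\[
H(\cO_{Y,\xi})=H(\cO)\otimes_kH(B)\otimes_kH(k[z]),
\]
where the last factor is taken at the origin. Let $\theta$ generate the socle of $H(\cO)$, so that $\Ann F(\theta)=\fn^{[p]}$, and let $\tau=1/(z_1\cdots z_{p-1})$. We omit tensor signs. By \ref{P3}, the socle of $H(R)$ has basis $\theta\eta_j\tau$ for $0\le j\le\ell$, and the Frobenius action on $H(R)$ is $F_R=P^{p-1}F$. In particular $t(R)=\ell+1$.

The elements $y_\nu^p$ with $\nu\geq1$ kill the image of the socle under $F$. So \eqref{eq:eps}, \eqref{eq:power} and \eqref{eq:P} give, for $c_j\in\cO$,
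\begin{equation}\label{eq:action}
F_R\Bigl(\sum_{j=0}^\ell c_j\theta\eta_j\tau\Bigr)=-c_0^p\,F(\theta)\zeta\tau-\Bigl(\sum_{j=1}^\ell c_j^pg_j\Bigr)F(\theta)\eta_0\tau.
\end{equation}
The first term vanishes only if $c_0\in\fn$. The $g_j$ are part of a basis of $\cO$ over $\cO^p$, so the second term vanishes only if $c_1,\dots,c_\ell\in\fn$. The two terms cannot cancel. Hence $R$ is $F$-injective.

By induction on $\dim R$, we may assume that the punctured spectrum of $R$ is $F$-rational. Then $0^*$ is an $F_R$-stable subspace of the socle, by Lemma~\ref{lem:tight}(b). Let $\eta\in0^*$. Since $F_R(\eta)$ lies in the socle, the first term in \eqref{eq:action} vanishes. So every element of $0^*$ has zero $\eta_0$-component. But $F_R(\eta)$ is an element of $0^*$ that has only an $\eta_0$-component. Thus $F_R(\eta)=0$ and $\eta=0$, and $R$ is $F$-rational.

Finally, $g_1=1$, so $M(R)$ is the sum of the nonzero cyclic modules generated by $F(\theta)\zeta\tau$ and $F(\theta)\eta_0\tau$. The sum is direct, because $B\zeta\cap B\eta_0=0$. So $\mu(M(R))=2$ and $\delta(R)=\ell-1$.
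\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The scheme $X'$ is $F$-rational, hence normal. Let $X\subseteq\PP^n_k$ be its connected component containing $W$. Outside $W$, its local rings have type at most $\ell+1$, and they have defect zero by Lemma~\ref{lem:Fpure}. By Proposition~\ref{prop:example},
\[
\delta(X)=\ell-1=\gamma_p(s,d),\qquad t(X)=\ell+1=\gamma_p(s,d)+2.
\]

Let $H$ be a general hypersurface of degree $d$. By \ref{P5}, applied to a Veronese embedding, $X\cap H$ is $F$-rational outside $W$. Let $\xi$ be the generic point of $W$, and use the chart $x_{s+1}=y_0=1$. Then $\kappa=k(x_0,\dots,x_s)$, and $\bar G_d$ is the space of polynomials of degree at most $d$ in $x_0,\dots,x_s$. The equation $f\in G_d$ of $H$ has $\bar f\notin\kappa^p$.

The $\ell>\gamma_p(s,d)$ monomials $g_j$ lie in $\bar G_d$, so they are linearly dependent over $\kappa^p(\bar f)$ by Lemma~\ref{lem:span}. At $\xi$ we may take $\theta=1$. Then \eqref{eq:action} reads $F_R(\eta_j\tau)=-g_j\eta_0\tau$ for $j\ge1$, and $\eta_0\tau$ is killed by the maximal ideal. These $\ell$ elements are therefore linearly dependent over $E_0[f]$. By Lemma~\ref{lem:adm}, the element $f$ is not admissible.

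Corollary~\ref{cor:slices} now shows that $X\cap H$ is not $F$-injective at any closed point of $W\cap H$ in this chart. As $H$ is general, these points are dense in $W\cap H$. The non-$F$-rational locus of $X\cap H$ is therefore $W\cap H$, which has dimension $s$.
\end{proof}

\begin{thebibliography}{QGSS24}

\bibitem[CGM86]{CGM86} C. Cumino, S. Greco and M. Manaresi, \emph{An axiomatic approach to the second theorem of Bertini}, J. Algebra \textbf{98} (1986), 171--182.

\bibitem[DSPS25]{DSPS25} A. De Stefani, T. Polstra and A. Simpson, \emph{Bertini's theorem for $F$-rational $F$-pure singularities}, arXiv:2509.04433 (2025).

\bibitem[Eis95]{Eis95} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem[Ene09]{Ene09} F. Enescu, \emph{Local cohomology and $F$-stability}, J. Algebra \textbf{322} (2009), 3063--3077.

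\bibitem[Fed83]{Fed83} R. Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983), 461--480.

\bibitem[Fla62]{Fla62} H. Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem[GW78]{GW78} S. Goto and K.-i. Watanabe, \emph{On graded rings, I}, J. Math. Soc. Japan \textbf{30} (1978), 179--213.

\bibitem[Has01]{Has01} M. Hashimoto, \emph{Cohen--Macaulay $F$-injective homomorphisms}, Geometric and combinatorial aspects of commutative algebra (Messina, 1999), Dekker, 2001, 231--244.

\bibitem[HH94]{HH94} M. Hochster and C. Huneke, \emph{$F$-regularity, test elements, and smooth base change}, Trans. Amer. Math. Soc. \textbf{346} (1994), 1--62.

\bibitem[PS26]{PS26} T. Polstra and A. Simpson, \emph{Bertini's theorem for $F$-rationality is false}, arXiv:2609.18921 (2026).

\bibitem[PSZ18]{PSZ18} Zs. Patakfalvi, K. Schwede and W. Zhang, \emph{$F$-singularities in families}, Algebr. Geom. \textbf{5} (2018), 264--327.

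\bibitem[QGSS24]{QGSS24} E. Quinlan-Gallego, A. Simpson and A. K. Singh, \emph{Flat morphisms with regular fibers do not preserve $F$-rationality}, Rev. Mat. Iberoam. \textbf{40} (2024), 1989--2001.

\bibitem[Smi00]{Smi00} K. E. Smith, \emph{Globally $F$-regular varieties: applications to vanishing theorems for quotients of Fano varieties}, Michigan Math. J. \textbf{48} (2000), 553--572.

\bibitem[SZ13]{SZ13} K. Schwede and W. Zhang, \emph{Bertini theorems for $F$-singularities}, Proc. Lond. Math. Soc. (3) \textbf{107} (2013), 851--874.

\bibitem[V\'el95]{Vel95} J. D. V\'elez, \emph{Openness of the $F$-rational locus and smooth base change}, J. Algebra \textbf{172} (1995), 425--453.

\end{thebibliography}

\end{document}
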